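\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Poissonian Spectral Fluctuations of the Bosonic $k$--Body
Embedded Ensembles at Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fixed number $l$ of degenerate single--particle states is filled with
$m\to\infty$ Bosons which interact by a Gaussian random $k$--body force.
For fixed $k$, these ensembles are known to be non--ergodic and to
deviate from Wigner--Dyson statistics. We let $k$ tend to infinity at an
arbitrary rate, subject only to $k\le m/(\ln m)^2$. For $l=2$ we
determine the spectral fluctuations completely. They are Poissonian in
the unitary case. In the orthogonal case the levels form degenerate
doublets with Poissonian positions. Both laws hold for the spectral
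average over a single realization, in every energy interval. For every
$l$ we prove that level repulsion is absent (in the unitary case, for
$k\gg\ln m$). The frequency of small spacings is bounded from below by a
percolation function of a Gaussian field in $2l-2$ dimensions. For $l=2$
and unitary symmetry we also prove Fock--space localization of most
eigenfunctions.
\end{abstract}

\section{Introduction}

Canonical random--matrix theory couples all states of a many--body
system with equal strength. The embedded ensembles of Mon and
French~\cite{mon} take account of the rank $k$ of the force: only the
$k$--body matrix elements are random, and they determine the Hamiltonian
of $m\ge k$ particles in $l$ single--particle states. It is a
long--standing problem to find the spectral fluctuations of these
ensembles. Poisson statistics was derived for the dilute limit by the
binary correlation method~\cite{brw}, but that derivation involves
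divergent series and has been questioned~\cite{sre}.

For Bosons, the matrix dimension can also be made large at fixed $l$.
Asaga, Benet, Rupp and Weidenm\"uller~\cite{asa} studied the dense
limit, $m\to\infty$ with $k$ and $l$ fixed. They showed that the
ensembles are not ergodic, and they inferred from a loop correction that
Wigner--Dyson statistics fails. For $k=l=2$ they observed overlapping
picket fences and localized eigenfunctions. They obtained no fluctuation
law, and they left the case $l>2$ open. The picket fences were later
traced to the integrability of the classical two--level
system~\cite{bjl,bls}. The work closest to ours is that of
Hern\'andez--Quiroz and Benet~\cite{hqb}, who computed the spacing
distribution for $l=2$ as a function of $k$. In the orthogonal case they
identified a peak at zero spacing as due to Shnirelman doublets. They
also found an exponential tail at intermediate $k$, which they left
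unexplained. Recent analytical results for growing rank~\cite{tall} rest
on moments and do not resolve individual levels.

Here we keep $l$ fixed and treat the range $1\ll k\le m/(\ln m)^2$ on the
scale of the mean level spacing. We prove the following. (i)~For $l=2$
the spacing distribution tends to $e^{-s}$ in the unitary case and to
$\frac12\delta(s)+\frac14e^{-s/2}$ in the orthogonal case. The joint
distributions of level counts converge as well. (ii)~These laws are
ergodic. (iii)~For arbitrary $l$ there is no level repulsion; in the
unitary case with $l>2$ we need $k\gg\ln m$ for this. Thus
Wigner--Dyson statistics fails even when the number of random couplings
is, up to logarithmic factors, that of the canonical ensembles.
(iv)~For $l=2$ and unitary symmetry, most eigenfunctions occupy a
fraction $O(k^{-1/2})$ of the Fock basis.

Several ideas are taken from elsewhere. Localization on the closed
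contours of a smooth random function is the percolation picture of the
quantum Hall effect~\cite{tru}. Independent level sequences from
separate parts of phase space were proposed by Berry and
Robnik~\cite{ber}. Superposition of sparse local spectra underlies the
proofs of Poisson statistics for Anderson models~\cite{min,gk}, and
averaging over shifts of the potential goes back to Wegner~\cite{weg}.
Those proofs use the independence of distant regions. It is not
available here: when $k$ grows slowly, the correlations between distant
regions far exceed the level spacing. We replace it by an inequality,
Eq.~(\ref{key}), which reduces level correlations on the microscopic
scale to those on a macroscopic scale.

Section~\ref{def} states the results. In Section~\ref{fie} the
interaction is represented by a random function on phase space.
Section~\ref{wel} attaches levels to a closed energy surface of that
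function, and Section~\ref{cor} gives the correlations of such levels.
The theorems are proved in Section~\ref{sta} and discussed in
Section~\ref{con}. A bound on level spacings is derived in the Appendix.

\section{Definitions and Results}
\label{def}

As in Ref.~\cite{asa}, let
$V_k=\sum_{\alpha\gamma}v_{\alpha\gamma}{\cal B}^\dagger_\alpha{\cal
B}_\gamma$. Here ${\cal B}^\dagger_\alpha$ is the monomial in the
creation operators $b_1^\dagger,\dots,b_l^\dagger$ which produces the
normalized $k$--Boson basis state $\alpha$ from the vacuum. The
Hermitean matrix $v$ is Gaussian with mean zero and
\[
\E\,v_{\alpha\gamma}v_{\alpha'\gamma'}=\delta_{\alpha\gamma'}
\delta_{\gamma\alpha'}+\delta_{\beta1}\delta_{\alpha\alpha'}
\delta_{\gamma\gamma'}\ .
\]
The symbol $\E$ is the ensemble average, and $\beta=1,2$ labels the
orthogonal and the unitary case. We put $n=l-1$ and $h=k/m$. The
$m$--Boson space has dimension $N=\binom{m+n}{n}$. Unless stated
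otherwise, limits are taken with
\begin{equation}
\label{lim}
l\ge2\ \mbox{fixed},\qquad m\to\infty,\qquad k\to\infty,\qquad
k\le m/(\ln m)^2\ .
\end{equation}
A quantity is called \emph{negligible} if it vanishes faster than every
power of $m$. Positive constants $c,C$ do not depend on $m$ or $k$.

Let $E_1\le\dots\le E_N$ be the eigenvalues of $H=V_k/\binom mk$. We
unfold with the standard normal distribution function $\Phi$, writing
$x_i=N\Phi(E_i)$. The spectrum seen from the energy $E$ is the point
configuration $\Xi_E=\{x_i-N\Phi(E)\}$. For an interval $I$ of positive
length, possibly $I=\R$, we denote its Gaussian measure by $\Phi(I)$.
The integrated spacing distribution of a single realization is
\[
{\cal P}_I(s)=\frac{\#\{i<N:\ E_i\in I,\ x_{i+1}-x_i\le s\}}{N\Phi(I)}\ .
\]
Let $\Pi_2$ be the Poisson process of density one. Let $\Pi_1$ be the
Poisson process of density $1/2$ with every point counted twice.

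\begin{theorem}
\label{t1}
Let $l=2$. Let $\Psi$ be a bounded function of the numbers of points in
finitely many bounded intervals. Then
\begin{equation}
\label{proc}
\frac1{\Phi(I)}\int_I\Psi(\Xi_E)\,d\Phi(E)\ \longrightarrow\
\E\,\Psi(\Pi_\beta)
\end{equation}
in mean square. The fraction of levels in $I$ tends to $\Phi(I)$ in
probability, and for every $s>0$, again in probability,
\begin{equation}
\label{spac}
{\cal P}_I(s)\ \longrightarrow\ 1-\frac\beta2\,e^{-\beta s/2}\ .
\end{equation}
\end{theorem}

Since $k$ may grow arbitrarily slowly, a diagonal argument shows that
the deviations from these laws also vanish if the dense limit
$m\to\infty$ is taken first and $k\to\infty$ afterwards.

For general $l$ we need the Bargmann--Fock field $F$, the centered
Gaussian field on $\R^{2n}$ with covariance $e^{-|x-x'|^2}$. We use two
known facts. First, for each $E$ there is almost surely no critical point
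on $\{F=E\}$, and the mean of $\int d\sigma/|\nabla F|$ over the part of
this surface in a unit cube is $\Phi'(E)$. These are Bulinskaya's lemma
and the Kac--Rice formula~\cite[Ch.~6]{aw}. Second, in the plane all
components of $\{F=E\}$ are almost surely bounded, for each $E$
(Alexander~\cite{ale}; see Theorem~1.1 of Ref.~\cite{rv}).

Let $\theta(E)\Phi'(E)$ be the contribution of the bounded components to
the Kac--Rice mean. Then $\theta\equiv1$ for $l=2$. For every $l$ and $E$
we have $\theta(E)>0$. Indeed, the translates of $e^{-|x|^2}$ span a
dense subspace of $C^2$ on any ball, so that with positive probability
$F$ is close to $E+1-|x|^2$ for $|x|\le2$.

\begin{theorem}
\label{t2}
Let $l\ge2$. If $\beta=2$ and $k/\ln m\to\infty$, then
\begin{equation}
\label{slope}
\liminf_{s\to0}\ \liminf_{m\to\infty}\ \frac{\E\,{\cal P}_I(s)}{s}\ \ge\
\frac1{\Phi(I)}\int_I\theta^2\,d\Phi\ >0\ .
\end{equation}
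If $\beta=1$, then
$\liminf_m\E\,{\cal P}_I(s)\ge\int_I\theta\,d\Phi/(2\Phi(I))$ for every
$s>0$.
\end{theorem}

For Wigner--Dyson statistics the integrated spacing distribution is
$O(s^{\beta+1})$. It is therefore excluded in every energy interval.

\section{The Interaction as a Random Field}
\label{fie}

\subsection{Coherent--State Representation}

A unit vector $z\in\mathbb C^l$ defines the state
$|z\rangle=(m!)^{-1/2}(\sum_jz_jb_j^\dagger)^m|0\rangle$. Phase space is
$M=\mathbb{CP}^n$, with invariant probability measure $\mu$, and we put
$\nu=N\mu$. Distances, gradients and volumes always refer to the
rescaled metric $\rho(z,z')=\sqrt k\,\arccos|z^\dagger z'|$. Then
${\rm vol}\,M=(\pi k)^n/n!$ and $d\nu=(1+o(1))(\pi h)^{-n}d\,{\rm vol}$.
Moreover,
\begin{equation}
\label{over}
|\langle z|z'\rangle|\le e^{-\rho(z,z')^2/2h}\ ,\qquad
\nu\{z':\rho(z,z')\le t\}\le C(t^2/h)^n\ .
\end{equation}
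Following Berezin~\cite{bez}, we associate with a real function $a$ the
operator $T(a)=\int a(z)|z\rangle\langle z|\,d\nu$. We have $T(1)=1$ and
$\|T(a)\|\le\sup|a|$. For a state $\psi$ we write
$\psi(z)=\langle z|\psi\rangle$, so that $\|\psi\|^2=\int|\psi|^2d\nu$.

Let first $\beta=2$. The function $f(z)=\langle z|H|z\rangle$ is the
expectation value of $v$ in the $k$--Boson coherent state. It is thus a
Gaussian field with covariance
\begin{equation}
\label{cov}
K_{z'}(z)=|z^\dagger z'|^{2k}=\cos^{2k}(\rho/\sqrt k)\le e^{-\rho^2}\ .
\end{equation}
The eigenvalues of $-\nabla^2$ on $M$ are $4\sigma_j$ with
$\sigma_j=j(j+n)/k$. The eigenspaces ${\cal H}_j$ have dimension at most
$C(1+j)^{2n-1}$. The kernel $\binom{p+n}{n}|z^\dagger z'|^{2p}$ acts on
${\cal H}_j\subset L^2(\mu)$ as multiplication by
\[
\gamma_j(p)=\prod_{i=0}^{j-1}\frac{p-i}{p+l+i}\ ;
\]
these are the familiar eigenvalues of the Berezin transform. Hence
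$f=\sum_{j\le k}f_j$, where $f_j\in{\cal H}_j$ has independent
coefficients of variance $\gamma_j(k)/\binom{k+n}{n}$. An operator is
fixed by its coherent--state expectation values. We therefore have the
exact representation
\[
H=T(g)\ ,\qquad g=\sum_{j\le k}f_j/\gamma_j(m)\ .
\]

The product formula gives $\gamma_j(k)\le e^{-\sigma_j/3}$ and
$1\le1/\gamma_j(m)\le e^{2h\sigma_j}$ for $j\le k$ and large $m$. For
every $r$, therefore,
\[
\E\,|(1-\nabla^2)^r(g-f)(z)|^2\le\frac C{k^n}\sum_j(1+j)^{2n-1}
(1+4\sigma_j)^{2r}e^{-\sigma_j/3}(e^{2h\sigma_j}-1)^2=O(h^2)\ .
\]
The same expression with $f$ in place of $g-f$ is $O(1)$. In normal
coordinates the metric tends to the Euclidean one, with all derivatives,
on bounded sets. Local elliptic estimates then show that $g-f\to0$ in
probability in $C^2$ on such sets, and that the laws of $f$ are tight in
$C^2$. The covariance~(\ref{cov}) identifies the limit:

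\medskip\noindent
(A) \emph{In normal coordinates around finitely many points whose mutual
distances diverge, $g$ converges in law, in $C^2$ on bounded sets, to
independent copies of $F$.}

\medskip\noindent
All moments of $\int g^2d\mu$ are bounded. Hence $\int g^2d\mu\le m$
except with negligible probability.

\subsection{Local Shifts}

The field $g$ is a finite--dimensional Gaussian vector. We write its
density as ${\rm const}\cdot\exp(-\|g\|_*^2/2)$. In the corresponding
norm for $f$, the function $K_{z'}$ has norm one. The variances of $g$
are at least those of $f$, and so $\|K_{z'}\|_*\le1$.

Finite linear combinations of translates of $e^{-|x|^2}$ are uniformly
dense among the continuous functions vanishing at infinity, because the
Fourier transform of the Gaussian has no zeros. In such a combination we
replace each translate by the corresponding $K_{z'}$. With
Eq.~(\ref{cov}) we obtain:

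\medskip\noindent
(B) \emph{Fix a compact set $A\subset\R^{2n}$ and $r_0,\eps>0$, and place
$A$ in $M$ by normal coordinates. For large $m$ there is a function
$\varphi$ with $|\varphi-1|\le\eps$ on $A$ and $|\varphi|\le\eps$ at
distances $\ge r_0$ from $A$. It is a combination of a fixed number of
functions $K_{z'}$, centered at bounded distance from $A$, with fixed
coefficients. In particular $\|\varphi\|_*+\|\varphi\|_{C^2}\le C$.}

\medskip
The orthogonal ensemble arises from the unitary one by
$v\to(v+v^T)/\sqrt2$, that is, by $g(z)\to(g(z)+g(\bar z))/\sqrt2$. We
call $\bar z$ the mirror image of $z$. Statements (A) and (B) remain true
in regions whose distance from all the mirror images diverges, with
$\varphi(z)+\varphi(\bar z)$ in place of $\varphi$.

\section{Levels of a Single Well}
\label{wel}

\subsection{Definition of a Well}

Let $Q\subset\R^{2n}$ be a closed cube and $u$ a fixed smooth function on
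$Q$, called a template. Let $\Gamma$ be a component of $\{u=E\}$ which
contains no critical point and does not meet $\partial Q$. For small
$\Delta>0$, the component $A$ of $\{|u-E|\le6\Delta\}$ containing
$\Gamma$ is a collar of $\Gamma$, without critical points, in the
interior of $Q$. It separates $\R^{2n}$ into an inner and an outer part.
We extend $u|_A$ continuously to a function $\hat u$ which takes the
constant values $E\pm6\Delta$ on these two parts. We choose
$x_0\in\Gamma$ and a smooth function $0\le\chi\le1$ which is supported in
$A$ and equals one where $|\hat u-E|\le5\Delta$.

A \emph{cell} is a copy of $Q$ placed in $M$ by normal coordinates. If $G$
denotes the field $g$ in these coordinates, we define
\begin{equation}
\label{sym}
a=\hat u+\chi\,(G-u)+(1-\chi)\,(G-u)(x_0)\ ,
\end{equation}
continued as a constant to the rest of $M$. We refer to $T(a)$ as a
\emph{well} at energy $E$. Its eigenvalues in $[E-\Delta,E+\Delta]$ are
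the \emph{well levels}. The definition has the following consequence. If
a function with values in $[\xi-\eps,\xi+\eps]$ on $A$ is added to $g$,
then every ordered eigenvalue of $T(a)$ moves by an amount in that
interval.

The well is \emph{admissible} if $\|G-u\|_{C^2(Q)}\le2\eta$. We take
$\eta\le\Delta/4$ so small that $G$ then increases at a rate $\ge c$ along
the gradient lines of $u$ in $A$. For an admissible well, $a$ has a
bounded Lipschitz constant $L$. The set $\{|a-E|\le4\Delta\}$ lies in
$A$, and on it $a=g$ and $|\nabla a|\ge c$. For $|\lambda-E|\le3\Delta$
the surface $\{a=\lambda\}$ is a graph over $\Gamma$. The estimates below
are uniform in admissible $G$ and in the position of the cell.

\subsection{Decay of the Eigenfunctions}

Let the well be admissible and $T(a)\psi=\lambda\psi$. We claim that for
every $\kappa>0$,
\begin{equation}
\label{dec}
|\psi(z)|\le C_\kappa\,e^{-\kappa|a(z)-\lambda|/\sqrt h}\,\max|\psi|\ .
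\end{equation}
Since $T(1)=1$, the eigenvalue equation reads
\[
(a(z)-\lambda)\psi(z)=\int\langle z|z'\rangle\,(a(z)-a(z'))\,\psi(z')\,
d\nu(z')\ .
\]
Let $z$ be a point where $e^{\kappa|a-\lambda|/\sqrt h}|\psi|$ is largest.
Then $|\psi(z')|\le|\psi(z)|e^{\kappa L\rho(z,z')/\sqrt h}$, and
Eq.~(\ref{over}) gives
\[
|a(z)-\lambda|\le\int L\rho\,e^{-\rho^2/2h+\kappa L\rho/\sqrt h}\,d\nu
\le C'_\kappa\sqrt h\ .
\]
The weight at the maximum is thus bounded, which proves
Eq.~(\ref{dec}).

By Eq.~(\ref{lim}) we have $h^{-1/2}\ge\ln m$, and $\kappa$ is arbitrary.
A normalized eigenfunction with $|\lambda-E|\le2\Delta$ is therefore
negligible outside $\{|a-E|\le4\Delta\}$. This yields:

\medskip\noindent
(C) \emph{Consider $O(k^n)$ admissible wells with disjoint collars, built
from finitely many templates. Except with negligible probability, their
levels can be matched, injectively and in increasing order, with
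eigenvalues of $H$ at negligible distance.}

\medskip\noindent
Indeed, $(H-\lambda)\psi=T(g-a)\psi$ has negligible norm if
$\int g^2d\mu\le m$. Eigenfunctions of different wells have negligible
overlaps, and their total number is polynomial in $m$. Symmetric
orthonormalization thus gives an isometry $U$ for which $HU-U\Lambda$ is
negligible, $\Lambda$ being the diagonal matrix of well levels. With
$P=UU^\dagger$, the operator $H$ differs negligibly from
$U\Lambda U^\dagger+(1-P)H(1-P)$. Weyl's inequality gives the matching.
Putting it in increasing order does not enlarge the maximal error.

\subsection{Number and Spacing of the Levels}

For an admissible well and fixed $0<\delta\le\Delta$, the number of
levels obeys
\begin{equation}
\label{weyl}
(\pi h)^n\,\#\{\lambda:|\lambda-E|\le\delta\}={\rm vol}\{|a-E|\le\delta\}
+o(1)\ .
\end{equation}
To see this, let $q$ be a Lipschitz function supported in
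$[E-2\Delta,E+2\Delta]$, and write
${\rm tr}\,q(T(a))=\int\langle z|q(T(a))|z\rangle d\nu$. The complement
of $A$ contributes negligibly by Eq.~(\ref{dec}). On $A$ the integrand is
$q(a(z))+O(\sqrt h)$, because $\|(T(a)-a(z))|z\rangle\|\le C\sqrt h$ by
Eq.~(\ref{over}). The volume in Eq.~(\ref{weyl}) is Lipschitz in
$\delta$, so we may approximate the indicator of the interval from above
and below. Divided by $2\delta$, this volume is bounded. In Euclidean
coordinates it tends for $\delta\to0$ to
\[
\tau(G)=\int_{\{a=E\}}\frac{d\sigma}{|\nabla G|}\ ,
\]
which depends continuously on $G$.

For $l=2$ the energy surface is a single closed curve, and more can be
said. For large $m$ the levels of an admissible well are simple, and any
two of them satisfy
\begin{equation}
\label{gap}
|\lambda-\lambda'|\ge c\,h\ .
\end{equation}
This is proved in the Appendix. Note that $h=k/m$ is much larger than the
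mean spacing of $H$, which is of order $1/m$.

\section{Correlations of the Well Levels}
\label{cor}

\subsection{Choice of the Wells}

We fix $\eps>0$ and an energy $E$. The construction can be carried out
for two distinct energies at once, with the same cube and templates.

If $E$ is a regular value of $G\in C^2(Q)$, let $\tau_E(G)$ be the
integral of $d\sigma/|\nabla G|$ over the finitely many components of
$\{G=E\}$ which do not meet $\partial Q$. Every component of diameter at
most $R$ which contains a point of $Q$ at distance $>R$ from $\partial Q$
is of this kind. By stationarity, and by monotone convergence in $R$, we
can take $Q$ so large that
$\E\,\tau_E(F)\ge(\theta(E)-\eps/3)\,|Q|\,\Phi'(E)$.

By Lusin's theorem there is a compact set ${\cal K}\subset C^2(Q)$ of
smooth functions with regular value $E$ on which $\tau_E$ is continuous,
and which carries all but an arbitrarily small part of $\E\,\tau_E(F)$.
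We use each $u\in{\cal K}$ as a template, with one well for each of its
components and with disjoint collars. For small $\eta=\eta(u)$, the sum
of the functions $\tau(G)$ of these wells is arbitrarily close to
$\tau_E(u)$ for admissible $G$. For admissible $G\in{\cal K}$ it is then
also close to $\tau_E(G)$. We require in addition that
$\|F-u\|_{C^2}=\eta$ have probability zero.

Finitely many of the open balls of radius $\eta(u)$ cover ${\cal K}$. We
keep only their centers as templates. Removing from each ball the
closures of the preceding ones, we obtain disjoint open sets
${\cal U}_u$ whose boundaries have probability zero. A well $w$ with
template $u$ is \emph{active} if $G\in{\cal U}_u$. We put
$t_w=\E[\tau(F);F\in{\cal U}_u]$.

We place disjoint cells in $M$ which cover a fraction tending to
$\beta\omega/2$, where $\omega<1$ is close to one. This is possible
because $M$ is, up to a set of small measure, a union of finitely many
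disjoint closed balls of radius $c\sqrt k$ or less, in each of which the
metric is nearly Euclidean and the cells can be put on a lattice. For
$\beta=1$ we take these balls disjoint from all their mirror images. Each
cell is equipped with the wells of all templates. With the choices above,
\begin{equation}
\label{dens}
\vartheta(E):=\frac{\omega}{|Q|\,\Phi'(E)}\sum_wt_w\qquad\mbox{obeys}
\qquad\theta(E)-\eps\le\vartheta(E)\le1\ .
\end{equation}
The sum runs over the wells at energy $E$ in one cell, and the upper
bound is the Kac--Rice formula. In each cell at most one template is
active. The collars of distinct active wells are therefore at least a
fixed distance $r_0$ apart.

\subsection{Factorization}

Take $r$ distinct wells which can be active simultaneously. In this
subsection $E^1,\dots,E^r$ are their energies and $A_1,\dots,A_r$ their
collars. Let $W(g)$ be the indicator that all of them are active. For a
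box $B=B_1\times\dots\times B_r$, let $Z(B)$ be the product over $i$ of
the numbers of eigenvalues of the $i$th well in $B_i$. We compare an
arbitrarily small box $B$ with a fixed box
$D=\prod_i[E^i-\delta,E^i+\delta]$ containing it.

Let $\eps'\le1/(2r)$. By (B) there are functions $\varphi_j$ with
$|\varphi_j-\delta_{ij}|\le\eps'$ on $A_i$. We put
$g_\xi=g+\sum_j\xi_j\varphi_j$ and use the maximum norm for
$\xi\in\R^r$. Choose one eigenvalue index for each well, and let
$\lambda(g)\in\R^r$ be the vector of the corresponding eigenvalues. By
the remark after Eq.~(\ref{sym}), the map $\xi\mapsto\lambda(g_\xi)-\xi$
has Lipschitz constant at most $r\eps'$, for every $g$. Hence
$\xi\mapsto\lambda(g_\xi)$ is a bijection of $\R^r$ which multiplies
volumes by a factor between $(1-r\eps')^r$ and $(1+r\eps')^r$.

Let $R_\xi(g)=\exp[(\|g\|_*^2-\|g_\xi\|_*^2)/2]$. A shift of the Gaussian
integration variable gives
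\[
\int d\xi\ \E\bigl[W(g)\,1_B(\lambda(g))\,1_D(\lambda(g_{-\xi}))\bigr]
=\int d\xi\ \E\bigl[W(g_\xi)R_\xi(g)\,1_B(\lambda(g_\xi))\,
1_D(\lambda(g))\bigr].
\]
On the left, the $\xi$--integral yields $|D|$ times the volume factor.
On the right, only $|\xi|\le4\delta$ contributes. We bound
$W(g_\xi)R_\xi(g)$ by its supremum $W^+$ and its infimum $W^-$ over this
range, and the $\xi$--integral then yields $|B|$ times the volume factor.
Summing over the eigenvalue indices, we find
\begin{equation}
\label{key}
(1-C_r\eps')\,\frac{\E[W^-Z(D)]}{|D|}\ \le\ \frac{\E[W Z(B)]}{|B|}\ \le\
(1+C_r\eps')\,\frac{\E[W^+Z(D)]}{|D|}\ .
\end{equation}

The outer expressions do not involve $B$, and we evaluate them at fixed
$\eps'$. The logarithm of $R_\xi$ is
$-\sum_j\xi_j\langle g,\varphi_j\rangle_*+O(\delta^2)$, and the Gaussian
variables $\langle g,\varphi_j\rangle_*$ have bounded variance. Thus
$\E\sup_{|\xi|\le4\delta}|R_\xi-1|\to0$ for $\delta\to0$, uniformly in
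$m$. The shift changes the local fields by at most $C\delta$ in $C^2$.
It can change $W$ only if one of them is within $C\delta$ of the boundary
of its set ${\cal U}_u$. For small $\delta$, all $r$ wells are admissible
whenever $W^+\ne0$, so that Eq.~(\ref{weyl}) applies to $Z(D)$.

It follows first that $(\pi h)^{nr}\E[WZ(B)]/|B|$ is bounded, wherever
the cells lie. Suppose next that the mutual distances of the cells
diverge, and that $B$ shrinks to $(E^1,\dots,E^r)$ at any rate. We let
$m\to\infty$, using (A) and Eq.~(\ref{weyl}). We then let $\delta\to0$,
and finally $\eps'\to0$. The result is
\begin{equation}
\label{fac}
(\pi h)^{nr}\,\frac{\E[WZ(B)]}{|B|}\ \longrightarrow\
\prod_{i=1}^rt_{w_i}\ .
\end{equation}
This holds for every such sequence of cells. It is therefore uniform
over cells with mutual distances at least $\rho_m$, if
$\rho_m\to\infty$.

We unfold a level $\lambda$ of a well at energy $E$ by
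$y=N(\Phi(\lambda)-\Phi(E))$. A bounded interval $J_i$ of $y$--values
corresponds to $|B_i|\sim|J_i|/(N\Phi'(E^i))$. The number of cells is
asymptotically $(\beta\omega/2)N(\pi h)^n/|Q|$, which is of order $k^n$.
Take $\rho_m=o(\sqrt k)$. Then $o(k^{nr})$ tuples of wells contain two
cells closer than $\rho_m$, and each contributes $O(k^{-nr})$. Summation
of Eq.~(\ref{fac}) over the other tuples gives
\begin{equation}
\label{mom}
\E\,\#\left\{\begin{array}{c}(y_1,\dots,y_r)\in J_1\times\dots\times J_r\\
\mbox{from distinct active wells}\end{array}\right\}\ \longrightarrow\
\prod_{i=1}^r\frac\beta2\,\vartheta(E^i)\,|J_i|\ .
\end{equation}
Here $y_i$ is taken from a well at energy $E^i$. The limit is the same
with or without the tuples containing cells closer than $\rho_m$.

For $\beta=1$, every well has a mirror well with the function
$a(\bar z)$. Its operator is the complex conjugate of $T(a)$ and has the
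same levels. Mirror wells are not counted in Eq.~(\ref{mom}), but we
include them when we apply (C).

\section{Spectral Statistics}
\label{sta}

\subsection{Two Single--Particle States}

We prove Theorem~\ref{t1}. Here $\theta=1$, so that $\vartheta\ge1-\eps$.
Fix $E\ne E'$. A bounded $y$--interval has length $O(h/k)$ on the energy
axis. By Eq.~(\ref{gap}) it contains at most one level of each active
well when $m$ is large. The quantities in Eq.~(\ref{mom}) are therefore
exactly the joint factorial moments of the active well levels. By the
method of moments, these levels converge at $E$ and $E'$ to two
independent Poisson processes, of densities $\beta\vartheta(E)/2$ and
$\beta\vartheta(E')/2$. By (C), $\Xi_E$ and $\Xi_{E'}$ contain
subconfigurations $Y_E$ and $Y_{E'}$ with the same limit, except that
for $\beta=1$ each point is doubled.

It remains to show that there are almost no other levels. Let the bounded
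interval $J$ contain all intervals on which $\Psi$ depends. Write
$\Xi_E(J)$ for the number of points in $J$, and put
$e_m(E)=\E\,\Xi_E(J)-|J|$. Fatou's lemma gives
$\liminf\E\,Y_E(J)\ge(1-\eps)|J|$. Since $\eps$ is arbitrary,
$\liminf e_m(E)\ge0$ for every $E$. On the other hand $H$ has only $N$
levels, so that
\[
\int\Xi_E(J)\,d\Phi(E)=\frac1N\sum_{i=1}^N\int_0^N1_J(x_i-x)\,dx\le|J|\ .
\]
Thus $\int e_m\,d\Phi\le0$. As $e_m\ge-|J|$, dominated convergence
applies to the negative part of $e_m$, and we conclude that
$\int|e_m|\,d\Phi\to0$.

We may assume $|\Psi|\le1$ and $\E\,\Psi(\Pi_\beta)=0$. The probability
that $\Xi_E$ and $Y_E$ differ in $J$ is at most
$\E\,\Xi_E(J)-\E\,Y_E(J)\le e_m(E)+\eps|J|+o(1)$. The limit of $Y_E$ can
be coupled to $\Pi_\beta$ so that they differ in $J$ with probability at
most $\eps|J|$. Since $\eps$ is arbitrary, for every $E\ne E'$ we obtain
\[
\bigl|\E\,\Psi(\Xi_E)\Psi(\Xi_{E'})\bigr|\le2|e_m(E)|+2|e_m(E')|+o(1)\ ,
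\]
where the last term may be taken between $0$ and $1$. Integration over
$E,E'\in I$ proves Eq.~(\ref{proc}).

We apply Eq.~(\ref{proc}) to $\Psi=\min(\Xi([0,1]),K)$ with large $K$, on
compact intervals in the interior of $I$. It shows that the fraction of
levels in $I$ is at least $\Phi(I)-o(1)$ in probability. The same holds
for the complementary intervals, and so this fraction tends to $\Phi(I)$.

Finally, the points $x_i$ cut the unfolded image of $I$ into pieces of
lengths $d_1,d_2,\dots$. The convex function
\[
S_m(s)=\frac1{N\Phi(I)}\sum_j\max(d_j-s,0)
\]
equals, up to $O(1/N)$, the spectral average of the indicator that
$[0,s]$ contains no point. By Eq.~(\ref{proc}) it tends to
$e^{-\beta s/2}$. Its one--sided derivatives lie between difference
quotients and therefore converge as well. The number of pieces longer
than $s$, divided by $N\Phi(I)$, thus tends to $(\beta/2)e^{-\beta s/2}$.
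This proves Eq.~(\ref{spac}).

\subsection{Arbitrary Number of Single--Particle States}

We turn to Theorem~\ref{t2}. Let $p_m(E,s)$ be the mean number of indices
$i$ with $x_i-N\Phi(E)\in[0,1]$ and $x_{i+1}-x_i\le s$. For a compact
interval $I'$ in the interior of $I$ and large $m$,
\begin{equation}
\label{pint}
\int_{I'}p_m(E,s)\,d\Phi(E)\le\Phi(I)\,\E\,{\cal P}_I(s)\ .
\end{equation}
For $\beta=1$, each active well level and its mirror partner produce a
negligible spacing. Equation~(\ref{mom}) with $r=1$ gives
$\liminf p_m(E,s)\ge\theta(E)/2$, and Fatou's lemma completes the proof.

Let $\beta=2$. We no longer have Eq.~(\ref{gap}). However, close levels
within one well also produce small spacings of $H$, and we shall use
this. Put $\rho_m=(k\ln m)^{1/4}$. Then $\rho_m=o(\sqrt k)$ and
$\rho_m^2/\ln m\to\infty$. Fix $E$, $\eps<1$ and $s<1/10$, and abbreviate
$p=p_m(E,(1+\eps)s)$. Constants below do not depend on $s$.

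Let $y\in[5s,1-5s]$ be an active well level. A \emph{partner} of $y$ is
an active well level $y'\in(y,y+s]$ from a cell at distance at least
$\rho_m$ from that of $y$. By (C), $p$ is at least the mean number of $y$
having a partner, up to $o(1)$. A level is \emph{crowded} if its own well
has another level within unfolded distance $s$. The uncrowded partners of
$y$ belong to different wells. If $X$ is their number, then
$1_{X\ge1}\ge X-\binom X2$. We sum over $y$ and use Eq.~(\ref{mom}) with
$r=2$ and $r=3$, approximating the regions by unions of boxes. This gives
\begin{equation}
\label{bon}
p\ \ge\ \vartheta^2s(1-10s)-s^2-N_{\rm cr}-o(1)\ ,
\end{equation}
where $N_{\rm cr}$ is the mean number of pairs $(y,y')$ with $y'$ a
crowded partner of $y$.

We show that $N_{\rm cr}\le Csp+o(1)$. Fix the wells $w$ of $y$ and $w'$
of $y'$. Take $\varphi$ from (B) with $|\varphi-1|\le1/2$ on the collar
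of $w$. Write $g=g^\perp+\xi\varphi$, with $\xi$ Gaussian and independent
of $g^\perp$. Its variance $\|\varphi\|_*^{-2}$ is bounded below by (B).
It is bounded above because $\varphi(z)^2\le\|\varphi\|_*^2\,\E g(z)^2$.
We may thus discard the event $|\xi|>m$. By Eq.~(\ref{cov}), $\varphi$
and its first two derivatives are negligible on the cell of $w'$. Given
$g^\perp$, the local field and the eigenvalues of $w'$ are therefore
fixed up to negligible errors.

Each eigenvalue of $w$, in contrast, increases with $\xi$ at a rate of at
least $1/2$ and has a bounded conditional density. While $w$ is active,
$\|T(a)-T(\hat u)\|\le\Delta/2$. By Eq.~(\ref{weyl}) for $G=u$, only a
fixed set of at most $Ch^{-n}$ eigenvalue indices can then come within
$\Delta/2$ of $E$. Given $g^\perp$, the mean number of active levels of
$w$ within $2s$ of a prescribed point of $[0,1]$ is hence at most
$Ch^{-n}s/N\le Csk^{-n}$.

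We apply this bound to each eigenvalue of $w'$ which is an active crowded
level in $[5s,1-4s]$ for some $|\xi|\le m$. The set of these eigenvalue
indices depends only on $g^\perp$. For every $|\xi|\le m$, such an
eigenvalue is a level in $[3s,1-2s]$ of an admissible well, with a
neighbor in that well within $(1+\eps/2)s$. Let $n_{w'}$ be the mean
number of levels of $w'$ with the latter property. The pair $(w,w')$ then
contributes at most $Csk^{-n}n_{w'}$ to $N_{\rm cr}$, up to a negligible
term. There are $O(k^n)$ wells $w$. Applying (C) to each template
separately, we find $\sum_{w'}n_{w'}\le Cp+o(1)$. This proves the bound
on $N_{\rm cr}$.

Equation~(\ref{bon}) now reads
$(1+Cs)\,p\ge\vartheta^2s-11s^2-o(1)$. Since $\eps$ is arbitrary,
Eq.~(\ref{dens}) gives
\[
\liminf_{s\to0}\ \liminf_{m\to\infty}\ p_m(E,s)/s\ \ge\ \theta(E)^2\ .
\]
Two applications of Fatou's lemma to Eq.~(\ref{pint}) yield
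Eq.~(\ref{slope}).

\subsection{Wave Functions}

Let $l=\beta=2$, and order the Fock basis by the occupation number of the
second single--particle state. We show the following. \emph{For every
$\eps>0$ there is a constant $L_\eps$ such that, for large $m$, a mean
fraction of at least $1-3\eps$ of the eigenvectors have all but $1/m$ of
their weight on $L_\eps m/\sqrt k$ consecutive basis states.}

Choose $Q$ so large that $\vartheta(E)\ge1-\eps$ can be achieved on a set
of energies of Gaussian measure at least $1-\eps$. A well eigenfunction
$\int\psi(z)|z\rangle d\nu$ is, up to a negligible error, a superposition
of coherent states from one cell. Their occupation numbers are binomial,
with means in an interval of length $Cm/\sqrt k$, where $C$ depends only
on $Q$. By Hoeffding's inequality, a further deviation of $m/\sqrt k$ has
probability at most $2e^{-2m/k}$, which is negligible.

We use (C), Eq.~(\ref{mom}) with $r=1$, and Fatou's lemma in $E$. They
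show that a mean fraction of at least $(1-\eps)^2-o(1)$ of the levels
$E_i$ admit a unit vector $\psi$ which is supported on
$L_\eps m/\sqrt k$ consecutive basis states and obeys
$\|(H-E_i)\psi\|\le m^{-5}$. By Eq.~(\ref{spac}), all but a vanishing
fraction of the levels are at least $m^{-2}$ away from all others. For
such a level, $\psi$ lies within $O(m^{-3})$ of the eigenvector.

\section{Conclusions}
\label{con}

For two single--particle states, we have replaced the statement that
Wigner--Dyson statistics fails by an exact fluctuation law, valid for
$1\ll k\le m/(\ln m)^2$. Each closed contour of the classical energy
carries a sequence of well separated levels. These sequences correspond
to the overlapping segments observed in Ref.~\cite{asa}. Of order $k$ of
them overlap at a given energy, and their superposition is Poissonian.
For $l=2$, picket--fence spacing statistics and the lack of ergodicity
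are thus effects of bounded rank. Time--reversal symmetry pairs almost
all contours. This accounts for the peak and the exponential tail seen in
Ref.~\cite{hqb}, and it fixes the limiting weight of the peak and the
limiting decay rate of the tail, both at $1/2$.

For $l>2$ we have proved the absence of level repulsion, but not a full
fluctuation law. The field $F$ has only bounded level surfaces for large
$|E|$~\cite{ms}. There $\theta=1$, and the bound~(\ref{slope}) equals the
Poisson value. Near $E=0$, unbounded level surfaces exist~\cite{drrv},
and our method says nothing about the levels they carry. The range
$m/(\ln m)^2<k<m$ is also outside its scope, as is the unitary case with
$l>2$ and $k=O(\ln m)$.

\section*{Appendix: Proof of the Inequality Eq.~(\ref{gap})}

For a fixed smooth function on a fixed phase space, such a bound follows
from the Bohr--Sommerfeld rules~\cite{cha}. We need it uniformly on
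spheres of growing radius and derive it from current conservation.

Suppose that Eq.~(\ref{gap}) fails. Along a subsequence there are then
admissible wells with two orthonormal eigenvectors whose eigenvalues are
$\lambda$ and $\lambda+o(h)$. Below, $\psi$ is any unit vector in their
span, and $S$ is the maximum of $|\psi(z)|$ over all such $\psi$ and all
$z$. The set $\Gamma=\{a=\lambda\}$ is a single closed curve. Its length
and curvature are bounded, it has a tubular neighborhood of fixed width,
and $|a-\lambda|\ge c\min(\rho(z,\Gamma),1)$. Equation~(\ref{dec}) for the
two eigenvectors gives
\begin{equation}
\label{a1}
|\psi(z)|\le C_\kappa S\,e^{-\kappa|a(z)-\lambda|/\sqrt h}\ .
\end{equation}
Normalization therefore implies $S^2\ge c\sqrt h$. The remainder
$R=(T(a)-\lambda)\psi$ lies in the span, so that $\|R\|=o(h)$ and
$|R(z)|\le o(h)S$.

\emph{Transverse profile.} Take any sequence of points $z_0\in\Gamma$.
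We use the coordinate $\zeta=x+iy$ defined by
$z\propto z_0+\bar\zeta z_0^\perp/\sqrt m$. The phase of the unit vector
$z_0^\perp$ is chosen so that $\nabla a(z_0)$ points in the positive
$y$--direction. Locally uniformly, $d\nu\to dx\,dy/\pi$ and
\[
\langle z|z'\rangle\to
\exp\bigl(\zeta\bar\zeta'-|\zeta|^2/2-|\zeta'|^2/2\bigr)\ .
\]
Along a subsequence, $(a-\lambda)/\sqrt h\to\alpha y$ with
$\alpha=\lim|\nabla a(z_0)|>0$. The function $\psi/S$ is bounded by one
and equals a polynomial in $\zeta$ times $(1+|\zeta|^2/m)^{-m/2}$. By
Montel's theorem it tends, along a further subsequence, to
$P(\zeta)e^{-|\zeta|^2/2}$ with $P$ entire. We divide the equation
\begin{equation}
\label{a2}
R(z)=\int\langle z|z'\rangle\,(a(z')-\lambda)\,\psi(z')\,d\nu(z')
\end{equation}
by $S\sqrt h$ and pass to the limit, which Eq.~(\ref{over}) permits.
Under the limiting integral, $\zeta'$ acts on $P$ as multiplication and
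$\bar\zeta'$ as differentiation. Hence $\zeta P-P'=0$, and
\begin{equation}
\label{a3}
\psi/S\ \to\ c_0\,e^{-y^2+ixy}\ ,\qquad c_0=\lim\psi(z_0)/S\ .
\end{equation}

\emph{Current conservation.} Put
$j(z,z')={\rm Im}[\overline{\psi(z)}\langle z|z'\rangle\psi(z')]$. Then
$\int j(z,z')\,d\nu(z)=0$. For any measurable set $X$,
Eq.~(\ref{a2}) thus gives
\begin{equation}
\label{a4}
{\rm Im}\int_X\bar\psi R\,d\nu=\iint[1_X(z)-1_X(z')]\,j(z,z')\,
(a(z')-\lambda)\,d\nu(z)\,d\nu(z')\ .
\end{equation}
The left--hand side is $o(h)=o(\sqrt h\,S^2)$. Take $z_1,z_2\in\Gamma$ at
a distance bounded below. Let $X$ be the part of the tubular neighborhood
over an arc from $z_1$ to $z_2$, cut off along the normals. On the
right--hand side, only pairs on opposite sides of $\partial X$
contribute. By Eqs.~(\ref{over}) and~(\ref{a1}), the integral divided by
$\sqrt h\,S^2$ comes, up to an arbitrarily small error, from
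neighborhoods of size $O(\sqrt h)$ of $z_1$ and $z_2$. There,
Eq.~(\ref{a3}) gives
\[
j/S^2\to|c_0|^2\,e^{-y^2-y'^2-|\zeta-\zeta'|^2/2}\,\sin[t(y+y')]\ ,\qquad
t=x'-x\ .
\]
At one end $X$ becomes $\{x<0\}$, and at the other $\{x>0\}$. At fixed
$t$, the difference of the indicators integrates over $x$ to $\pm t$. We
use $\int t\,e^{-t^2/2}\sin(tv)\,dt=\sqrt{2\pi}\,v\,e^{-v^2/2}$. The two
ends then contribute
\[
\pm\,\alpha|c_0|^2\,\frac{\sqrt{2\pi}}{\pi^2}\iint y'(y+y')\,
e^{-2y^2-2y'^2}dy\,dy'=\pm\,\frac{\alpha|c_0|^2}{4\sqrt{2\pi}}\ ,
\]
each with its own $\alpha$ and $c_0$. By Eq.~(\ref{a4}) the two terms
cancel. This holds for all sequences of $\psi,z_1,z_2$, and two nearby
points can be compared with a distant third one. Consequently, there is a
number $q_\psi$ such that
\[
|\nabla a|\,|\psi|^2=q_\psi+o(S^2)\qquad\mbox{on }\Gamma\ ,
\]
uniformly in the point and in $\psi$.

\emph{Normalization.} We integrate $|\psi|^2$ across $\Gamma$, using
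Eqs.~(\ref{a1}) and~(\ref{a3}). From $\|\psi\|=1$ we find
\[
q_\psi\oint_\Gamma\frac{d\sigma}{|\nabla a|}=\sqrt{2\pi h}+o(S^2)\ .
\]
Up to $o(S^2)$, the number $q_\psi$ is therefore the same for all unit
vectors in the span. The span is two--dimensional, so one of these
vectors vanishes at a prescribed point of $\Gamma$. It has
$q_\psi=o(S^2)$. Another one attains the value $S$. By Eq.~(\ref{a1}) it
does so within $O(\sqrt h)$ of $\Gamma$, and by Eq.~(\ref{a3}) it has
$q_\psi\ge cS^2$. This contradiction proves Eq.~(\ref{gap}).

\begin{thebibliography}{99}
\bibitem{mon} K. K. Mon and J. B. French, Ann. Phys. (N.Y.) {\bf 95}
(1975) 90.
\bibitem{brw} L. Benet, T. Rupp and H. A. Weidenm\"uller, Ann. Phys.
(N.Y.) {\bf 292} (2001) 67; cond-mat/0010426.
\bibitem{sre} M. Srednicki, Phys. Rev. E {\bf 66} (2002) 046138;
cond-mat/0207201.
\bibitem{asa} T. Asaga, L. Benet, T. Rupp and H. A. Weidenm\"uller, Ann.
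Phys. (N.Y.) {\bf 298} (2002) 229; cond-mat/0107364.
\bibitem{bjl} L. Benet, C. Jung and F. Leyvraz, J. Phys. A {\bf 36}
(2003) L217.
\bibitem{bls} L. Benet, F. Leyvraz and T. H. Seligman, Phys. Rev. E
{\bf 68} (2003) 045201.
\bibitem{hqb} S. Hern\'andez--Quiroz and L. Benet, Phys. Rev. E {\bf 81}
(2010) 036218; arXiv:0911.4702.
\bibitem{tall} J. Tall and S. Tomsovic, arXiv:2604.14522.
\bibitem{tru} S. A. Trugman, Phys. Rev. B {\bf 27} (1983) 7539.
\bibitem{ber} M. V. Berry and M. Robnik, J. Phys. A {\bf 17} (1984) 2413.
\bibitem{min} N. Minami, Commun. Math. Phys. {\bf 177} (1996) 709.
\bibitem{gk} F. Germinet and F. Klopp, J. Eur. Math. Soc. {\bf 16} (2014)
1967; arXiv:1011.1832.
\bibitem{weg} F. Wegner, Z. Phys. B {\bf 44} (1981) 9.
\bibitem{aw} J.--M. Aza\"{\i}s and M. Wschebor, \emph{Level Sets and
Extrema of Random Processes and Fields}, Wiley, 2009.
\bibitem{ale} K. S. Alexander, Ann. Probab. {\bf 24} (1996) 1653.
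\bibitem{rv} A. Rivera and H. Vanneuville, \emph{The critical threshold
for Bargmann--Fock percolation}, arXiv:1711.05012.
\bibitem{bez} F. A. Berezin, Commun. Math. Phys. {\bf 40} (1975) 153.
\bibitem{ms} S. A. Molchanov and A. K. Stepanov, Theor. Math. Phys.
{\bf 55} (1983) 478 and 592.
\bibitem{drrv} H. Duminil--Copin, A. Rivera, P.--F. Rodriguez and
H. Vanneuville, \emph{Existence of an unbounded nodal hypersurface for
smooth Gaussian fields in dimension $d\ge3$}, arXiv:2108.08008.
\bibitem{cha} L. Charles, Commun. Partial Differential Equations {\bf 28}
(2003) 1527.
\end{thebibliography}

\end{document}
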